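# A coding theorem and a strong converse for classical capacity in general physical theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classical and quantum theory, the capacity of a channel is an exponent of hypothesis testing. Minagawa and Arai [arXiv:2303.04138] stated that this equivalence holds in every general probabilistic theory. We show that their lower bound and their asymptotic formula fail by an arbitrarily large amount, however systems are composed. We then prove a replacement. For every finite-dimensional model with the minimal tensor product, the capacity of every channel equals a regularized relative entropy radius, which is also a minimax hypothesis testing exponent. In particular, the noiseless capacity is $\log(1+\mathfrak m)$, where $\mathfrak m$ is the Minkowski asymmetry of the state space. We also prove an exponential strong converse when the outputs are interior states or the state space is a polytope.

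## I. Introduction

Shannon's coding theorem [1] expresses the best rate of reliable communication through relative entropy, and the Holevo–Schumacher–Westmoreland (HSW) theorem [2] does the same for quantum signals. Both can be derived from hypothesis testing. Tests that recognize individual codewords are assembled into one decoder, in the quantum case by the Hayashi–Nagaoka inequality [3,4].

*General probabilistic theories* (GPTs) [5] let us ask how much of this depends on Hilbert space. They keep only the convex structure of states and measurements. In general they have no square roots, no preferred entropy and no unique rule for composing systems.

Parts of information theory are known to survive. Massar and Patra [6] studied the capacity of polygon models when each signal is measured separately. Matsumoto and Kimura [7] bounded that capacity, in any model, by the asymmetry of the state space. Arai, Yoshida and Hayashi [8] showed that joint measurements in the minimal tensor product can perfectly distinguish some nonorthogonal quantum states. Sonoda, Arai and Hayashi [9] proved Stein's lemma for Euclidean Jordan algebras. The recent general strong converses for channel capacities [10,11] concern quantum theory.

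The closest work is that of Minagawa and Arai [12]. They proved a one-shot converse in GPTs, stated a matching lower bound, and deduced an asymptotic equivalence between capacity and hypothesis testing relative entropy. They left the HSW theorem open, asking whether the rates are independent of the error $\epsilon$ and whether they are given by a relative entropy.

This paper has three main results.

1. Theorems 2 and 3 of Ref. [12] are false. A channel of capacity one bit can have an arbitrarily large hypothesis testing rate in their sense (Theorem 1).
2. The equivalence becomes true, for $\epsilon\to0$ and the minimal tensor product, once the average output is replaced by a worst-case state. This gives an HSW theorem for every model and every channel (Theorem 2).
3. The rates are independent of $\epsilon$, with an exponential strong converse, for interior outputs in any model and for all outputs in polytope models (Theorem 3).

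Section II fixes the framework and Section III defines the information quantities. Section IV treats one-shot coding, and Section V the asymptotic case. The longer proofs are in the Appendix.

## II. General probabilistic theories

A model consists of a real vector space $V$ of finite dimension $d\ge2$, a closed pointed convex cone $K\subset V$ with nonempty interior, and an interior point $u$ of the dual cone $K^*$. The cones order $V$ and $V^*$. The state space is $\Omega=\{\rho\in K:u(\rho)=1\}$. An *effect* is a functional $e$ with $0\le e\le u$, and a *measurement* is a finite family of effects with sum $u$. We use the norm $\|v\|=\max_{-u\le e\le u}e(v)$.

A *composite* is a sequence of closed convex cones $K_n\subset V^{\otimes n}$, with $K_1=K$, such that $K_n$ contains all product states and $K_n^*$ contains all product effects. We write $u$ for $u^{\otimes n}$. A composite is *consistent* if each $K_n$ is permutation invariant and
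$$K_n\otimes K_m\subset K_{n+m},\qquad K_n^*\otimes K_m^*\subset K_{n+m}^*.$$
In that case, applying a positive functional to some sites of a state leaves a positive vector. Likewise, inserting a state into some slots of an effect leaves an effect. Quantum theory and the minimal and maximal tensor products are consistent.

In the *minimal composite*, $K_n$ is generated by the product states. An effect is then any multilinear functional with values in $[0,1]$ on product states. This composite contains the measurements of all the others.

A *channel* is a map $\Phi:x\mapsto\sigma_x\in\Omega$ on a finite alphabet $\mathcal X$. The channel $\Phi^{\otimes n}$ sends a word to the corresponding product state. For a distribution $P$ on $\mathcal X$, put
$$\pi_P=\sum_xP(x)|x\rangle\langle x|\otimes\sigma_x,\qquad \bar\sigma_P=\sum_xP(x)\sigma_x.$$
We write $\log$ for the logarithm to base two.

## III. Hypothesis testing relative entropy in GPTs

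For $\epsilon\in(0,1)$, the hypothesis testing relative entropy is
$$D_{\rm H}^\epsilon(\rho\|\sigma)=-\log\min\{T(\sigma):0\le T\le u,\ T(\rho)\ge1-\epsilon\}.$$
The channel quantity of Ref. [12] is
$$I_{\rm H}^\epsilon(\Phi)=\sup_PD_{\rm H}^\epsilon(\pi_P\|P\otimes\bar\sigma_P).$$
The measured relative entropy $D_{\rm M}(\rho\|\sigma)$ is the supremum, over measurements, of the classical relative entropy between the two outcome distributions.

**Definition 1 (Radii of a channel).** A *channel test* is a distribution $P$ together with effects $\{A_x\}$. Its two parameters are
$$p=\sum_xP(x)A_x(\sigma_x),\qquad \beta=\max_{\tau\in\Omega}\sum_xP(x)A_x(\tau).$$
We define
$$\chi_{\rm H}^\epsilon(\Phi)=-\log\min\{\beta:p\ge1-\epsilon\},\qquad \chi_{\rm M}(\Phi)=\inf_{\tau\in\Omega}\max_xD_{\rm M}(\sigma_x\|\tau).$$

By the minimax theorem,
$$\chi_{\rm H}^\epsilon(\Phi)=\max_P\min_{\tau}D_{\rm H}^\epsilon(\pi_P\|P\otimes\tau)\le I_{\rm H}^\epsilon(\Phi).$$
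Thus $\chi_{\rm H}^\epsilon$ is the GPT form of the minimax converse of Ref. [13]. The next lemma adapts the variational and minimax arguments of Ref. [14].

**Lemma 1.** *In a consistent composite, the limit*
$$\chi^\infty(\Phi)=\lim_{n\to\infty}\tfrac1n\chi_{\rm M}(\Phi^{\otimes n})=\sup_n\tfrac1n\chi_{\rm M}(\Phi^{\otimes n})$$
*exists, and*
$$\chi^\infty(\Phi)\le\liminf_n\tfrac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n})\le\limsup_n\tfrac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n})\le\frac{\chi^\infty(\Phi)}{1-\epsilon}.\tag{1}$$
*For an interior state $\sigma$, the same relations hold between $D_{\rm H}^\epsilon(\rho^{\otimes n}\|\sigma^{\otimes n})$ and $D^\infty(\rho\|\sigma)=\lim_n\frac1nD_{\rm M}(\rho^{\otimes n}\|\sigma^{\otimes n})$.*

## IV. One-shot classical capacity in GPTs

A code with $M$ messages consists of codewords $g(1),\dots,g(M)$ and a measurement $\{e_j\}$. Its success probability is $M^{-1}\sum_je_j(\sigma_{g(j)})$. The one-shot capacity $C^\epsilon(\Phi)$ is the largest $\log M$ for which success probability at least $1-\epsilon$ is possible. Restricting $M$ to powers of two, as in Ref. [12], changes it by at most one bit.

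Every code defines a channel test. Let $P(x)$ be the fraction of messages encoded as $x$, and let $A_x$ be the mean of their decoding effects. Then $p$ is the success probability and $\beta=1/M$. Hence
$$C^\epsilon(\Phi)\le\chi_{\rm H}^\epsilon(\Phi)\le I_{\rm H}^\epsilon(\Phi).\tag{2}$$
Also, if a vector $\nu$ satisfies $\sigma_{g(j)}\le\nu$ for all $j$, then a code with error at most $\epsilon$ obeys
$$M(1-\epsilon)\le\sum_je_j(\nu)=u(\nu).\tag{3}$$

Neither upper bound in (2) has a matching lower bound with a model-independent loss.

**Theorem 1.** *Let $\epsilon\in(0,1)$.*

*(a) For every integer $N\ge3$ there are a model and a channel such that, in every composite and for every $n$,*
$$n\le C^\epsilon(\Phi^{\otimes n})\le n-\log(1-\epsilon),\qquad I_{\rm H}^\epsilon(\Phi^{\otimes n})\ge n\log N.$$

*(b) For every integer $L>3/(1-\epsilon)$ there are a model and a channel such that $C^\epsilon(\Phi)\le\log\frac3{1-\epsilon}$, while $\chi_{\rm H}^{\epsilon'}(\Phi)\ge\log L$ for every $\epsilon'$.*

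The channel in (a) does not depend on $\epsilon$. Its model is the cube, whose many pairwise distinguishable states were studied in Ref. [15]. Taking $n=1$ and $N$ large contradicts Theorem 2 of Ref. [12]. Taking $N=3$ and $n\to\infty$ contradicts its Theorem 3.

The error lies in Lemma 2 of that paper. Its proof shows that at most one of certain functionals $B_y$ is positive, and concludes that the others are negative. This does not follow, because the order on $V^*$ is only partial.

Random coding still gives something useful: a family of effects that fails to be a measurement by only a polynomial factor. For a family $\{A_a\}_{a\in\mathcal A}$, define
$$\ell_a=u-A_a+\sum_{a'\ne a}A_{a'}.\tag{4}$$
Up to constants, this is the right-hand side of the Hayashi–Nagaoka inequality.

**Lemma 2.** *Consider $k$ uses of $\Phi$ in the minimal composite, and let $\epsilon\le1/2$. Put $t=dk\ln(1+2k|\mathcal X|^k)+6$. There are outputs $\sigma_a$ of $\Phi^{\otimes k}$ and effects $A_a$, indexed by a set $\mathcal A$, such that*
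$$|\mathcal A|\ge\frac\epsilon2\,2^{\chi_{\rm H}^\epsilon(\Phi^{\otimes k})},\qquad \sum_aA_a\le t\,u,\qquad \ell_a(\sigma_a)\le8\epsilon\ \text{ for all }a.$$

The proof combines a Chernoff bound with a union bound over state sequences, as in Ahlswede's treatment of arbitrarily varying channels [16].

## V. Asymptotic i.i.d. case

Define
$$\tilde C^\epsilon(\Phi)=\liminf_{n\to\infty}\tfrac1nC^\epsilon(\Phi^{\otimes n}),\qquad \tilde C(\Phi)=\lim_{\epsilon\to0}\tilde C^\epsilon(\Phi).$$

Dividing the effects of Lemma 2 by $t$ gives a decoder, but guarantees a success probability of only about $1/t$. The main step is to remove this loss by a concatenated code [17] with a new decoder.

**Lemma 3.** *Let $0<\delta<1/3$ and $t\ge1$. Suppose that finitely many states $\sigma_a$ and effects $A_a$ of a model satisfy $\sum_aA_a\le tu$ and $\ell_a(\sigma_a)\le\delta$. Then, in the minimal composite, the channel $a\mapsto\sigma_a$ has codes of rate*
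$$(1-3\delta)\log\frac{|\mathcal A|}t-2$$
*whose maximal error decreases exponentially in the blocklength.*

The idea is that $\ell_a+\ell_{a'}\ge2u$ whenever $a\ne a'$. The test for an outer codeword spends a small random fraction of the sites on estimating its total loss $\ell$. No product state has small loss for two distant codewords. This lets us bound the sum of all the tests by $(1+o(1))u$.

**Theorem 2 (Coding theorem).** *For every model with the minimal composite and every channel $\Phi$,*
$$\tilde C(\Phi)=\lim_{n\to\infty}\frac1n\inf_{\tau}\max_{x^n}D_{\rm M}(\sigma_{x^n}\|\tau)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n}),$$
*where $\tau$ ranges over the states of $n$ sites. Every smaller rate is attained with exponentially small maximal error.*

Since the minimal composite has the most measurements, this is also the largest capacity that any composite gives to $\Phi$.

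For a noiseless system the formula can be evaluated. Matsumoto and Kimura [7] proved that
$$\sup_{\{e_x\}}\sum_x\max_{\omega\in\Omega}e_x(\omega)=\min\{\lambda:\exists\tau\in\Omega\ \ \forall\omega\in\Omega,\ \omega\le\lambda\tau\}=1+\mathfrak m,\tag{5}$$
where the supremum is over measurements and $\mathfrak m$ is the Minkowski measure of asymmetry of $\Omega$. They obtained $\log(1+\mathfrak m)$ as an upper bound on capacity. Joint decoding attains it in every model.

**Corollary 1.** *In the minimal composite, $\sup_\Phi\tilde C^\epsilon(\Phi)=\log(1+\mathfrak m)$ for every $\epsilon\in(0,1)$.*

*Proof.* The upper bound is (3) with $\nu=(\lambda\tau)^{\otimes n}$.

For the lower bound, take a measurement $\{e_x\}$ with nonzero effects. Let $\sigma_x$ maximize $e_x$, and put $s_x=e_x(\sigma_x)$ and $s=\sum_xs_x$. The test $P(x)=s_x/s$, $A_x=e_x/s_x$ has $p=1$ and $\sum_xP(x)A_x=u/s$. Its tensor powers and Theorem 2 give $\tilde C(\Phi)\ge\log s$. Now apply (5). ∎

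For example, the regular pentagon has $\mathfrak m=1/\cos(\pi/5)$, so it carries exactly $\log\sqrt5$ bits per use.

We now turn to the dependence on $\epsilon$.

**Definition 2 (Conic state).** A state $\rho$ is *conic* if, for every $s>0$, all states $\omega$ sufficiently close to $\rho$ satisfy $\omega\ge(1-s)\rho$.

Every interior state is conic. So is every state of a polytope, as one checks on the finitely many facet functionals. A pure qubit state is not conic.

**Theorem 3 (Exponential strong converse).** *Consider any consistent composite.*

*(a) Let all outputs of $\Phi$ be conic, and let $R>\chi^\infty(\Phi)$. There is $c>0$ such that, for large $n$, every channel test for $\Phi^{\otimes n}$ with $\beta\le2^{-nR}$ has $p\le2^{-cn}$. In particular, every code of rate at least $R$ succeeds with probability at most $2^{-cn}$.*

*(b) Let $\rho$ be conic, $\sigma$ interior, and $R>D^\infty(\rho\|\sigma)$. There is $c>0$ such that, for large $n$, every effect with $T(\sigma^{\otimes n})\le2^{-nR}$ has $T(\rho^{\otimes n})\le2^{-cn}$. Hence $\frac1nD_{\rm H}^\epsilon(\rho^{\otimes n}\|\sigma^{\otimes n})\to D^\infty(\rho\|\sigma)$ for every $\epsilon\in(0,1)$.*

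Part (b) is a Stein lemma that needs no Jordan structure. Combining part (a) with Theorem 2 and (2) gives the corrected equivalence at each fixed error.

**Corollary 2.** *In the minimal composite, a channel with conic outputs satisfies, for every $\epsilon\in(0,1)$,*
$$\lim_{n\to\infty}\tfrac1nC^\epsilon(\Phi^{\otimes n})=\lim_{n\to\infty}\tfrac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n})=\chi^\infty(\Phi).$$

To prove Theorem 3, we turn a test with subexponentially small acceptance probability into a reliable one. This is the strategy of blowing-up proofs; see Ref. [11]. We append extra systems and symmetrize, an idea taken from Lami's blurring method [18]. Here the state of the extra systems is averaged over a region, and an integration by parts takes the place of Hilbert space estimates.

## VI. Conclusions

In a GPT, good tests for individual codewords need not combine into a good decoder, and the equivalence stated in Ref. [12] fails. In the minimal composite, tests that are good against every alternative state do combine asymptotically. The capacity is then a regularized relative entropy radius, and for conic outputs it is independent of the error.

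Two questions remain open. The first is whether $\chi^\infty$ is achievable in every consistent composite. Our decoder is shown to be normalized only on mixtures of product states. The second is whether the strong converse holds for outputs that are not conic.

## Appendix: Lemmas and Proofs

We use Hoeffding's inequality [19] in the following form. Take $l$ variables with values in an interval of length $b$, either independent or sampled without replacement from a finite list. Their sum deviates from its mean by at least $s$ in a given direction with probability at most $\exp(-2s^2/(lb^2))$.

### 1. Proof of Lemma 1

Take a channel test with $p\ge1-\epsilon$ and any state $\tau$. Put $q=\sum_xP(x)A_x(\tau)\le\beta$. Convexity of the classical relative entropy gives
$$\max_xD_{\rm M}(\sigma_x\|\tau)\ge D\big((p,1-p)\|(q,1-q)\big)\ge(1-\epsilon)\log\frac1\beta-1.$$
Therefore
$$(1-\epsilon)\chi_{\rm H}^\epsilon\le\chi_{\rm M}+1.\tag{A1}$$

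For the other direction, measure information in nats, and let $R<\chi_{\rm M}(\Phi)$. Recall the classical formula
$$D(p\|q)=\sup_{r>0}\Big\{\sum_yp_y\ln r_y+1-\sum_yq_yr_y\Big\}.$$
It shows that, at each point of $\Omega$, some affine function
$$\tau\mapsto\sum_ye_y(\sigma_x)\ln r_y+1-\sum_yr_ye_y(\tau)$$
exceeds $R$. By compactness, finitely many such functions suffice. By the minimax theorem, a convex combination of them exceeds $R$ on all of $\Omega$.

Group the terms by $x$, treating the choice of term as part of the measurement outcome. We obtain a distribution $P$, measurements $\{e_{xy}\}_y$ and weights $r_{xy}>0$ with $\alpha+1-g>R$, where
$$\alpha=\sum_{x,y}P(x)e_{xy}(\sigma_x)\ln r_{xy},\qquad G=\sum_{x,y}P(x)r_{xy}e_{xy},\qquad g=\max_\tau G(\tau).$$
Since $\ln g\le g-1$, dividing the weights by $g$ gives $\alpha>R$ and $G\le u$.

Let $A_{x^n}$ be the sum of $\bigotimes_ie_{x_iy_i}$ over all $y^n$ with $\sum_i\ln r_{x_iy_i}\ge nR$. With input distribution $P^{\otimes n}$, the law of large numbers gives $p\to1$. Moreover,
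$$\sum_{x^n}P^{\otimes n}(x^n)A_{x^n}\le e^{-nR}G^{\otimes n}\le e^{-nR}u.$$
Apply this argument to $\Phi^{\otimes k}$ and ignore leftover sites. We get
$$\liminf_n\tfrac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n})\ge\sup_k\tfrac1k\chi_{\rm M}(\Phi^{\otimes k}).$$
Together with (A1) and $\epsilon\to0$, this shows that $\chi^\infty$ exists and equals the supremum. Then (1) follows.

For a pair of states, (A1) is proved in the same way. The lower bound is the classical Stein lemma applied to a repeated measurement on blocks of $k$ sites. ∎

### 2. Proof of Theorem 1

(a) Let $\Omega=[0,1]^N$. Let $\sigma_x$ be the $x$th unit vector and $f_x$ the $x$th coordinate, which is an effect. The effect $f_1$ distinguishes $\sigma_1$ from $\sigma_2$ perfectly, so $C^\epsilon(\Phi^{\otimes n})\ge n$.

Let $\tau$ be the center of the cube. The point $2\tau-\sigma_x$ is a state, so $\sigma_x\le2\tau$. Thus $2^n\tau^{\otimes n}-\sigma_{x^n}$ is a sum of product states, and it is positive in every composite. The upper bound follows from (3).

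For uniform $P$, the effect $\sum_x|x\rangle\langle x|\otimes f_x$ has value $1$ on $\pi_P$ and value $1/N$ on $P\otimes\bar\sigma_P$. Its $n$th tensor power is an effect in every composite. Hence $I_{\rm H}^\epsilon(\Phi^{\otimes n})\ge n\log N$.

(b) Let $\Omega=\{z\in[0,1]^{L^2}:\sum_xz_x=L\}$. Let $\sigma_x$ have $x$th coordinate $1$ and all other coordinates $1/(L+1)$. The coordinate effects, with uniform $P$, form a test with $p=1$ and $\beta=1/L$.

Consider a code with $M\le L$ messages and error at most $\epsilon$. Choose a state $\omega$ with coordinates in $\{0,1\}$ that equals $1$ at every codeword. Let $\tau$ have all coordinates $1/L$. For a codeword $x$, the vector $\omega+2\tau-\sigma_x$ has weight $2$ and coordinates in $[0,2]$, so it is twice a state. By (3), $M(1-\epsilon)\le3$.

This excludes $M=L$. It also excludes $M>L$, since we could keep the $L$ most reliable messages. ∎

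### 3. Proof of Lemma 2

We first prove a uniform Chernoff bound.

**Lemma 4.** *Let $f_1,\dots,f_M:\Omega^n\to[0,h]$ be independent random functions with $|f_j(\omega)-f_j(\omega')|\le\sum_i\|\omega_i-\omega_i'\|$. Suppose $\sum_j\mathbb Ef_j(\omega)\le h$ for all $\omega$. Then, with probability at least $0.9$,*
$$\max_\omega\sum_jf_j(\omega)\le h\big[dn\ln(1+2nM/h)+6\big].$$

*Proof.* The set $\Omega$ lies in the unit ball of a $d$-dimensional normed space. By the volume bound, it has a net $\mathcal N\subset\Omega$ of radius $h/(nM)$ with at most $(1+2nM/h)^d$ points.

Since $e^s\le1+(e-1)s$ on $[0,1]$, we have $\mathbb E\exp(\sum_jf_j(\omega)/h)\le e^{e-1}$. Markov's inequality and a union bound give
$$\max_{\omega\in\mathcal N^n}\sum_jf_j(\omega)\le h\,(n\ln|\mathcal N|+5),$$
except with probability at most $e^{e-6}<0.1$. Moving any $\omega$ to its nearest point of $\mathcal N^n$, site by site, changes the sum by at most $h$. ∎

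An effect, viewed as a function of product states, satisfies the Lipschitz condition of Lemma 4. Indeed, fixing all sites but one leaves a single-site effect.

Now take an optimal test $(P,A)$ for $\chi_{\rm H}^\epsilon(\Phi^{\otimes k})$, and put $q=\lceil\epsilon/\beta\rceil$. Then $(q-1)\beta\le\epsilon$ and $q\beta\le\max\{\beta,2\epsilon\}\le1$. Each term $P(x)A_x(\sigma_x)$ is at most $\beta$, so $1-\epsilon\le|\mathcal X|^k\beta$. Hence $q\le|\mathcal X|^k$.

Draw $q$ words independently from $P$, and let $\sigma_a$ and $A_a$ be their outputs and effects. Lemma 4 with $h=1$ gives $\sum_aA_a\le tu$ with probability at least $0.9$. By independence,
$$\mathbb E\,\ell_a(\sigma_a)\le\epsilon+(q-1)\beta\le2\epsilon.$$
So the average of $\ell_a(\sigma_a)$ over $a$ is at most $4\epsilon$ with probability at least $1/2$.

Fix a draw with both properties. At least half of the labels satisfy $\ell_a(\sigma_a)\le8\epsilon$. Discarding the others can only decrease $\sum_aA_a$ and each remaining $\ell_a$. ∎

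### 4. Proof of Lemma 3

We may assume that the stated rate is positive, so $|\mathcal A|>t$. From (4),
$$0\le\ell_a\le(t+1)u,\qquad \ell_a+\ell_{a'}=2u+2\sum_{a''\ne a,a'}A_{a''}\ge2u\quad(a\ne a').\tag{A2}$$
For each $a$ there is therefore a three-outcome measurement whose first two effects are
$$\text{hit}:\ (1-\delta)A_a,\qquad \text{alarm}:\ \frac{\delta}{t+1}\,\ell_a.$$
Set
$$\kappa=\frac{\delta^2}{t+1},\qquad h=e^{-2\kappa^2n},\qquad \mu=2^n\Big(\frac t{|\mathcal A|}\Big)^{(1-3\delta)n}.$$
For a word $\mathbf a\in\mathcal A^n$, define an effect $E_{\mathbf a}$ as follows. Perform the measurement for $a_i$ on site $i$. Accept if there are at least $(1-3\delta)n$ hits and at most $2\kappa n$ alarms. On a product state the outcomes are independent. We need three facts.

*(i) The correct state is accepted.* On $\sigma_{\mathbf a}$, each site gives a hit with probability at least $(1-\delta)^2\ge1-2\delta$, and an alarm with probability at most $\kappa$. Since $\kappa\le\delta$, Hoeffding's inequality gives $E_{\mathbf a}(\sigma_{\mathbf a})\ge1-2h$.

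*(ii) Distant words exclude each other.* Say that $\mathbf a$ *fits* the product state $\omega=\bigotimes_i\omega_i$ if $\sum_i\ell_{a_i}(\omega_i)<3\delta n$. If it does not fit, the expected number of alarms is at least $3\kappa n$, so $E_{\mathbf a}(\omega)\le h$. By (A2), two words that fit the same $\omega$ differ in fewer than $3\delta n$ places.

*(iii) A random word is rarely accepted.* Fix $\omega$ and draw $\mathbf a$ uniformly. The hits are independent, and each has probability at most $t/|\mathcal A|$. A union bound over sets of sites gives $\mathbb E\,E_{\mathbf a}(\omega)\le\mu$. In the same way, two independent uniform words differ in fewer than $3\delta n$ places with probability at most $\mu$.

Draw $M=\lfloor h/\mu\rfloor$ independent uniform words, and call their effects $E_1,\dots,E_M$. By (iii), Lemma 4 applies to $f_j=\min\{E_j,h\}$. Since $\ln(M/h)=O(n)$, with probability at least $0.9$ we have
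$$\sum_j\min\{E_j(\omega),h\}\le\Delta\quad\text{for all product states }\omega,\qquad \Delta=O(n^2)\,h.\tag{A3}$$

Call a word bad if another drawn word lies at distance less than $3\delta n$. The expected fraction of bad words is at most $M\mu\le h$. For large $n$, some draw therefore satisfies (A3) and has at most $M/2$ bad words. Delete them.

By (ii), at most one remaining word fits a given product state. That word contributes at most $1$ to $\sum_jE_j(\omega)$. Every other word has $E_j(\omega)\le h$, so by (A3) they contribute at most $\Delta$ together. Product states generate the cone, and hence
$$\sum_jE_j\le(1+\Delta)u.$$

The effects $E_j/(1+\Delta)$ can thus be completed to a measurement by adding the remainder to one of them. By (i), the maximal error is at most $2h+\Delta$, which is exponentially small. The rate tends to
$$(1-3\delta)\log\frac{|\mathcal A|}t-1-2\kappa^2\log e,$$
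which exceeds the stated rate. ∎

### 5. Proof of Theorem 2

Equations (1) and (2) give $\tilde C(\Phi)\le\chi^\infty(\Phi)$. Equation (1) also gives the second equality in the theorem.

For achievability, fix $\epsilon<1/24$ and $k$. Regard $k$ sites as one system. Its minimal composite on $n$ sites is the minimal composite of the original model on $kn$ sites. Lemmas 2 and 3, with $\delta=8\epsilon$, give codes with exponentially small maximal error and rate at least
$$\frac1k\Big[(1-24\epsilon)\Big(\chi_{\rm H}^\epsilon(\Phi^{\otimes k})-\log\frac{2t}\epsilon\Big)-2\Big]$$
per use of $\Phi$. Blocklengths not divisible by $k$ are handled by ignoring fewer than $k$ sites.

Here $t=O(k^2)$. By (1), the lower limit of this rate as $k\to\infty$ is at least $(1-24\epsilon)\chi^\infty(\Phi)$. Now let $\epsilon\to0$. ∎

### 6. Proof of Theorem 3

Both parts follow from one amplification lemma.

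**Lemma 5.** *Consider a consistent composite, a conic state $\rho$ and an interior state $\zeta$. Let $\mathcal F_n$ be nonempty sets of $n$-site states, with the family closed under permutations, discarding a site and appending $\zeta$. Write $\beta(T)=\sup_{\nu\in\mathcal F_n}T(\nu)$.*

*Suppose that effects $T_n$ satisfy $T_n(\rho^{\otimes n})\ge2^{-o(n)}$ along a subsequence. Then for every $\gamma>0$, and for large $n$ in that subsequence, there are effects $T_n'$ on $n'\in[n,(1+\gamma)n]$ sites such that*
$$T_n'(\rho^{\otimes n'})\to1,\qquad \beta(T_n')\le2^{\gamma n}\beta(T_n).$$

*Proof.* **Coordinates.** Choose a basis $v_1,\dots,v_{d-1}$ of $\ker u$. Define functionals $\xi_i$ by
$$v=u(v)\rho+\sum_i\xi_i(v)v_i\qquad(v\in V).\tag{A4}$$
Write $\rho_z=\rho+\sum_iz_iv_i$, and let $|z|$ be the maximum norm. Let $\Gamma$ be the closed convex cone generated by $\{z:\rho_z\in\Omega\}$. It has nonempty interior.

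Definition 2 with $s=1/2$ says that $\rho_{2z}$ is a state whenever $\rho_z$ is a state and $z$ is small. By repeated doubling and closedness, $\rho_z$ is a state for all small $z\in\Gamma$. After rescaling the basis, this holds for all $z\in\Gamma$ with $|z|\le1$. For such $z$ we have $\rho_z\ge(1-|z|)\rho$.

Choose $B$ with $\pm\xi_i\le Bu$. Define a single-site measurement as follows: pick $i$ uniformly, measure $\{(u\pm\xi_i/B)/2\}$, and output $\pm(d-1)B$ times the $i$th unit vector. The outcome is bounded and has mean $z$ on $\rho_z$.

**Construction.** Fix $\eta\in(0,1/2)$, and put $m=\lceil\eta n\rceil$, $n'=n+m$ and $r=\eta/20$. Let $w$ be the effect on $m$ sites that performs this measurement on each site and accepts if the mean outcome has norm at most $r$. Then $w(\rho^{\otimes m})\to1$.

Let $\phi$ be a smooth function with values in $[0,1]$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. With $\mathrm{Sym}$ denoting the average over permutations, define the positive functionals
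$$F=\mathrm{Sym}(T_n\otimes w),\qquad S=\int_\Gamma\phi(z)\,F(\,\cdot\otimes\rho_z^{\otimes m})\,dz,\qquad G=\mathrm{Sym}(S\otimes w).$$
Put $s_n=S(\rho^{\otimes n})$. Restricting the integral to $|z|\le1/m$ gives
$$s_n\ge\mathrm{vol}\{z\in\Gamma:|z|\le\tfrac1m\}\,(1-\tfrac1m)^m\,T_n(\rho^{\otimes n})\,w(\rho^{\otimes m})\ge2^{-o(n)}.\tag{A5}$$
We claim that, for some $c_0>0$ and all large $n$,
$$G\le(s_n+e^{-c_0n})\,u.\tag{A6}$$

**Integration by parts.** It suffices to check (A6) on a permutation-invariant state $\theta$ of $n'$ sites. Obtain $\theta_k\in K_k$ by applying $w$ to the last $m$ sites and discarding sites $k+1,\dots,n$. Then $G(\theta)=S(\theta_n)$ and $\theta_0\in[0,1]$.

Let $Y_{ki}$ be the result of applying $\xi_i$ to the last site of $\theta_k$. By (A4), $\theta_k-\theta_{k-1}\otimes\rho=\sum_iY_{ki}\otimes v_i$. Telescoping gives
$$\theta_n-\theta_0\,\rho^{\otimes n}=\sum_{k=1}^n\sum_iY_{ki}\otimes v_i\otimes\rho^{\otimes(n-k)}.$$
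Define a polynomial vector field $J_k$ by
$$J_{ki}(z)=F\big(Y_{ki}\otimes\rho^{\otimes(n-k)}\otimes\rho_z^{\otimes(m+1)}\big).$$
Since $F$ is symmetric,
$$\partial_iJ_{ki}(z)=(m+1)\,F\big(Y_{ki}\otimes v_i\otimes\rho^{\otimes(n-k)}\otimes\rho_z^{\otimes m}\big).$$

If $\mathbf b$ is an outer normal of the cone $\Gamma$, then $\mathbf b\cdot z\le0$ on $\Gamma$, so $-\sum_ib_i\xi_i\in K^*$. By consistency, $-\sum_ib_iY_{ki}$ is positive. Hence $\phi\,\mathbf b\cdot J_k\le0$ on the boundary of $\Gamma$, which is empty when $\rho$ is interior. The divergence theorem on the convex domain $\Gamma$ now gives
$$G(\theta)-\theta_0s_n=\frac1{m+1}\sum_{k=1}^n\int_\Gamma\phi\,\mathrm{div}J_k\,dz\le-\frac1{m+1}\sum_{k=1}^n\int_\Gamma\nabla\phi\cdot J_k\,dz.\tag{A7}$$

**The remainder.** Only $z\in\Gamma$ with $1/2\le|z|\le1$ contribute to the last integral. From $\pm Y_{ki}\le B\theta_{k-1}$ and $T_n\le u$, we get $|J_{ki}(z)|\le BQ$, where
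$$Q=\mathrm{Sym}(u\otimes w)\big(\theta_{k-1}\otimes\rho^{\otimes(n-k)}\otimes\rho_z^{\otimes(m+1)}\big).$$

The number $Q$ is a classical probability. Measure all sites of $\theta$, obtaining exchangeable outcomes $Z_1,\dots,Z_{n'}$ with average $\bar Z$. Form a list of length $n'$ from $Z_1,\dots,Z_{k-1}$, from $n-k$ fresh outcomes on $\rho$, and from $m+1$ fresh outcomes on $\rho_z$. Then $Q$ is the probability that two averages both have norm at most $r$: that of $Z_{n+1},\dots,Z_{n'}$, and that of a uniformly random $m$-subset of the list.

By Hoeffding's inequality, the following four statements hold except with probability exponentially small in $n$, uniformly in $\theta$, $k$ and $z$. For the first two, we condition on the multiset of the $Z_j$.

- The average of $Z_{n+1},\dots,Z_{n'}$ is within $r$ of $\bar Z$.
- The sum $\sum_{j<k}Z_j$ is within $rn$ of $(k-1)\bar Z$.
- The sum of the fresh outcomes is within $rn$ of $(m+1)z$.
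- The average of the random subset is within $r$ of the average of the list.

Suppose they hold and both averages have norm at most $r$. Then $|\bar Z|\le2r$, so $|\sum_{j<k}Z_j|\le3rn$. The sum of the list has norm at most $2rn'\le4rn$. Hence $(m+1)|z|\le8rn=0.4\,\eta n$, which contradicts $|z|\ge1/2$.

Thus $Q$ is exponentially small, and (A7) proves (A6).

**Conclusion.** By (A6), $T_n'=G/(s_n+e^{-c_0n})$ is an effect. By (A5),
$$T_n'(\rho^{\otimes n'})=\frac{s_n\,w(\rho^{\otimes m})}{s_n+e^{-c_0n}}\to1.$$
Choose $\lambda$ with $\omega\le\lambda\zeta$ for all states $\omega$. The closure properties of $\mathcal F_n$ give
$$\beta(G)\le\beta(S)\le2^{d-1}\lambda^m\beta(F)\le2^{d-1}\lambda^m\beta(T_n).$$
Hence $\beta(T_n')\le2^{o(n)}\lambda^{\eta n}\beta(T_n)$. It remains to choose $\eta$ small. ∎

*Proof of Theorem 3(b).* If the claim fails, then along a subsequence there are effects with $T_n(\sigma^{\otimes n})\le2^{-nR}$ and $T_n(\rho^{\otimes n})\ge2^{-o(n)}$. Apply Lemma 5 with $\mathcal F_n=\{\sigma^{\otimes n}\}$ and $\zeta=\sigma$. For every $\epsilon$ and every small $\gamma>0$, we get
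$$\limsup_n\tfrac1nD_{\rm H}^\epsilon(\rho^{\otimes n}\|\sigma^{\otimes n})\ge\frac{R-\gamma}{1+\gamma}.$$
This contradicts Lemma 1 when $\epsilon$ and $\gamma$ are small. The stated limit then follows from the lower bound in Lemma 1. ∎

*Proof of Theorem 3(a).* If the claim fails, then along a subsequence there are channel tests $(P_n,A)$ with $\beta\le2^{-nR}$ and $p\ge2^{-o(n)}$.

Append $\lceil\eta n\rceil$ copies of every letter to each input word, and ignore the added outputs. This changes neither $p$ nor $\beta$. Choose $\eta$ small, rename the blocklength, and decrease $R$ slightly, keeping $R>\chi^\infty(\Phi)$. We may thus assume that all letter frequencies in the support of $P_n$ are bounded away from zero.

There are polynomially many types, so some type class $\mathcal T$ satisfies $\sum_{x\in\mathcal T}P_n(x)A_x(\sigma_x)\ge2^{-o(n)}$. Along a further subsequence, its type converges to a distribution $P$ of full support. Then $P^{\otimes n}(\mathcal T)\ge2^{-o(n)}$.

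With $g$ ranging over permutations of the sites, define
$$A_x'=\frac{|\mathcal T|}{n!}\sum_gP_n(gx)\,A_{gx}\circ g,\qquad T_n=\sum_{x\in\mathcal T}|x\rangle\langle x|\otimes A_x'.$$
We have $0\le A_x'\le P_n(\mathcal T)u$, so $T_n$ is an effect. Since $P^{\otimes n}$ is constant on $\mathcal T$,
$$T_n(\pi_P^{\otimes n})=P^{\otimes n}(\mathcal T)\sum_{x\in\mathcal T}P_n(x)A_x(\sigma_x)\ge2^{-o(n)}.$$
Likewise, for every $n$-site state $\tau$,
$$T_n(P^{\otimes n}\otimes\tau)=P^{\otimes n}(\mathcal T)\,\frac1{n!}\sum_g\sum_{x\in\mathcal T}P_n(x)A_x(g\tau)\le2^{-nR}.$$

The cones $\mathbb R_+^{\mathcal X^n}\otimes K_n$ form a consistent composite. The state $\pi_P$ is conic, because Definition 2 can be checked separately in each block $x$. Apply Lemma 5 with $\mathcal F_n=\{P^{\otimes n}\otimes\tau\}$, where $\tau$ ranges over all $n$-site states, and with $\zeta=P\otimes\tau_0$ for an interior state $\tau_0$.

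The resulting effects are channel tests with input distribution $P^{\otimes n'}$, with $p\to1$ and $\beta\le2^{-n(R-\gamma)}$. Thus $\limsup_n\frac1n\chi_{\rm H}^\epsilon(\Phi^{\otimes n})\ge(R-\gamma)/(1+\gamma)$ for every $\epsilon$. This contradicts (1) when $\epsilon$ and $\gamma$ are small. The statement about codes follows from the construction preceding (2). ∎
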